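\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Calibrations for all minimizers of nonlocal functionals]{Calibrations for all minimizers of nonlocal elliptic functionals and a field theory for weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabr\'e, Erneta, and Felipe-Navarro constructed, at a formal level, a calibration for critical points of scalar nonlocal elliptic functionals that are embedded in a field of extremals. We prove that no field is needed: a function is a minimizer if and only if it has a calibration with the same pointwise structure. The Lagrangian is only measurable in space and continuous in the unknown, which may be vector valued, and no growth condition is imposed. We also give a rigorous form of the field theorem, valid for cooperative systems and for degenerate fields of weak solutions.

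We present two applications. The first is the minimality of monotone weak solutions to systems with measurable kernels. The second is a duality formula which recovers the minimal energy from null-Lagrangians.
\end{abstract}

\maketitle

\section{Introduction}

A calibration certifies that a critical point of a nonconvex functional is a minimizer. The classical way to obtain one, due to Weierstrass, is to embed the critical point in a foliation by other critical points. This article is concerned with the converse question for nonlocal problems: does every minimizer have such a certificate?

Given a bounded domain $\Omega\subset\R^n$, set $Q=(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)$ and consider
\[
\E(w)=\frac12\iint_Q G(x,y,w(x),w(y))\dd x\dd y,\qquad w\colon\R^n\to\R^m .
\]
For $m=1$, Cabr\'e, Erneta, and Felipe-Navarro extended the Weierstrass theory to these functionals. They treated the fractional Laplacian rigorously in \cite{CEF1}, and general Lagrangians with $\partial^2_{ab}G\le0$ in \cite[Theorem~1.3]{CEF2}. The latter theorem requires a strictly increasing foliation by sub- and supersolutions. As its authors explain, it is a formal statement, since the fields and competitors for which it holds are not specified.

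Our main result removes the foliation and turns this sufficient condition for minimality into an equivalence. Our second result gives explicit hypotheses under which the calibration of \cite{CEF2} is valid, and extends it to systems and to weak solutions.

We write $d=2m$, $z=(x,y)$, $\xi=(a,b)\in\R^d$, and
\[
\hat w(z)=(w(x),w(y)),\qquad G[w](z)=G(z,\hat w(z)).
\]
Inequalities, minima $\wedge$, maxima $\vee$, and positive parts of vectors are taken componentwise. Throughout, $G\colon Q\times\R^d\to\R$ is measurable in $z$, continuous in $\xi$, and satisfies $G(x,y,a,b)=G(y,x,b,a)$. We call $G$ \emph{elliptic} if it is submodular in $\xi$, that is,
\begin{equation}\label{ell}
G(z,\xi\wedge\eta)+G(z,\xi\vee\eta)\le G(z,\xi)+G(z,\eta)\quad\text{for all }z,\xi,\eta .
\end{equation}
If $G$ is $C^2$ in $\xi$, this means that $\partial^2_{\xi_k\xi_l}G\le0$ for $k\ne l$. For $m=1$ it is therefore the condition of \cite{CEF2}.

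\subsection{Examples}
For $m=1$, the Lagrangians $\Phi(x,y,a-b)$ with $\Phi$ convex in its last variable are elliptic, and so is $-K(x,y)ab$ with $K\ge0$. Adding terms that depend on only one of $a$ and $b$ preserves \eqref{ell}. This covers the fractional $p$-energies with $p\geq1$, the fractional area of graphs, and convolution energies, with arbitrary continuous potentials.

Our model for $m\ge1$ is
\begin{equation}\label{model}
G=\frac1p\,K(x,y)\sum_{i=1}^m|a_i-b_i|^p+\frac{\one_{\Omega\times\Omega}(x,y)}{|\Omega|}\big(W(a)+W(b)\big),
\end{equation}
where $1<p<\infty$, $K\ge0$ is symmetric and measurable, and $W\in C^1(\R^m)$ is submodular. The last condition is void for $m=1$. For $m\ge2$ it says that the Euler-Lagrange system is cooperative. Here
\[
\E(w)=\frac1{2p}[w]^p+\int_\Omega W(w),\qquad [w]^p:=\sum_i\int_Q|w_i(x)-w_i(y)|^pK\dd z .
\]

\subsection{Calibrations and fields}

\begin{definition}
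A set $\A$ of measurable functions $\R^n\to\R^m$ is \emph{admissible} if $G[w]-G[v]\in L^1(Q)$ for all $v,w\in\A$. We then set $\E(w)-\E(v):=\frac12\int_Q(G[w]-G[v])$, and define minimality through these differences. We call $\A$ a \emph{lattice} if it is closed under $\wedge$ and $\vee$.
\end{definition}

For instance, let $G$ be elliptic and bounded below by an integrable function of $z$. By \eqref{ell}, the functions of finite energy with a given exterior datum form an admissible lattice. This remains true if we impose obstacles, or if we keep only the continuous, the Lipschitz, or the $\{0,1\}$-valued functions.

\begin{definition}\label{def:cal}
Let $\A$ be admissible and $u\in\A$. A \emph{split minorant} of $G$ at $u$ is a function
\begin{equation}\label{split}
S(x,y,a,b)=G[u](x,y)+\sum_{i=1}^m\big(\sigma_i(x,y,a_i)+\sigma_i(y,x,b_i)\big),
\end{equation}
with $\sigma_i\colon Q\times\R\to[-\infty,\infty)$ Lebesgue$\,\otimes\,$Borel measurable, such that for a.e.\ $z$
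\[
\sigma_i(x,y,u_i(x))=0\quad\text{and}\quad S(z,\xi)\le G(z,\xi)\ \text{ for all }\xi\in\R^d .
\]
We set
\[
\Cal(w)-\Cal(u):=\frac12\int_Q\big(S[w]-G[u]\big)\dd z\ \le\ \E(w)-\E(u).
\]
We say that $S$ is a \emph{calibration} for $u$ in $\A$ if $\Cal(w)-\Cal(u)\ge0$ for all $w\in\A$, and a \emph{null-Lagrangian} if equality always holds.
\end{definition}

The last integrand has an integrable upper bound. Thus the integral exists in $[-\infty,\infty)$, and it converges absolutely when $S$ is a calibration. A calibrated function is clearly a minimizer, and then
\begin{equation}\label{tight}
S[w]=G[w]\ \text{ a.e.\ in }Q,\quad\text{for every minimizer }w\in\A .
\end{equation}

The functional $\Cal$ is a calibration in the abstract sense of \cite[Definition~1.1]{CEF2}. For a minimizer, however, that abstract definition is also met by a constant functional. The content of Definition~\ref{def:cal} is that the inequality $S\le G$ is pointwise and that $S$ contains no interaction between the unknowns. The calibration of \cite{CEF2} has exactly this structure. We recall it for a wider class of fields.

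\begin{definition}\label{def:field}
Let $I\subset\R$ be an interval containing $0$. A \emph{field through $u$} is a family $\{u^t\}_{t\in I}$ of measurable functions $\R^n\to\R^m$, with $u^0=u$, such that $t\mapsto u^t(x)$ is continuous and nondecreasing for every $x$.
\end{definition}

The leaves $u^t$ may be discontinuous and may touch each other. Let $\mathcal G_i=\{(x,u_i^t(x)):x\in\R^n,\,t\in I\}$. For $(x,\lambda)\in\mathcal G_i$, let $t_i(x,\lambda)$ be the solution of $u_i^t(x)=\lambda$ closest to $t=0$. This function is measurable, since for $0<\tau\in I$ we have $0<t_i(x,\lambda)\le\tau$ if and only if $u_i(x)<\lambda\le u_i^\tau(x)$, and similarly for $\tau<0$. If $G$ is $C^1$ in $\xi$, we put
\begin{equation}\label{fieldlag}
\begin{gathered}
f_i(x,y,\lambda)=\partial_{a_i}G(x,y,u^t(x),u^t(y))\big|_{t=t_i(x,\lambda)},\\
\sigma_i(x,y,\mu)=\int_{u_i(x)}^{\mu}f_i(x,y,\lambda)\dd\lambda\quad\text{for }(x,\mu)\in\mathcal G_i,
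\end{gathered}
\end{equation}
and $\sigma_i=-\infty$ otherwise. We call the resulting function \eqref{split} the \emph{Lagrangian of the field}. For $m=1$ this is the formula of \cite{CEF2}. For $m\geq2$ the leaves do not foliate a region of $\R^n\times\R^m$, and each component uses its own leaf parameter.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $G$ be elliptic, let $\A$ be an admissible lattice, and let $u\in\A$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The function $u$ minimizes $\E$ in $\A$ if and only if it has a calibration in $\A$.
\item If $u$ is a minimizer and $G$ is $C^1$ in $\xi$, the calibration can be taken to be a limit of convex combinations $S^k$ of Lagrangians of fields through $u$. More precisely, for a.e.\ $z$ we have $\sigma_i^k(z,\lambda)\to\sigma_i(z,\lambda)$ for all but countably many $\lambda$.
\end{enumerate}
\end{theorem}

Thus, after averaging and passing to the limit, the formula of \cite{CEF2} detects every minimizer. The fields in (b) need not consist of sub- or supersolutions. A single strictly increasing field is not enough, already for the fractional Allen-Cahn energy (Example~\ref{ex:nofield}). Moreover, ellipticity in $\Omega\times\Omega$ is necessary, in the sense of Proposition~\ref{prop:necessary}.

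The calibration in Theorem~\ref{thm:main} is obtained by compactness. To decide when the explicit one \eqref{fieldlag} works, we must give a meaning to the Euler-Lagrange equation of the leaves. We do so in two ways.

First, let $D_i\subset\mathcal G_i\cap(\Omega\times\R)$ be measurable. We say that the field has \emph{principal value $\ell_i$ on $D_i$}, $1\le i\le m$, if there are measurable sets $Q_j\subset Q$, symmetric in $(x,y)$ and increasing to $Q$ up to a null set, such that $\one_{Q_j}f_i$ is integrable over $\{(x,\lambda)\in D_i,\ y\in\R^n\}$ and
\begin{equation}\label{pv}
\int_{\R^n}\one_{Q_j}(x,y)f_i(x,y,\lambda)\dd y\rightharpoonup\ell_i(x,\lambda)\quad\text{weakly in }L^1(D_i).
\end{equation}
Hence $\ell_i(x,\lambda)$ is the $i$-th Euler-Lagrange operator of the leaf through $(x,\lambda)$. If $f_i$ itself is integrable, one takes $Q_j=Q$. For the fractional Laplacian and leaves uniformly bounded in $C^2(\R^n)$, one takes $Q_j=Q\cap\{|x-y|>1/j\}$.

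Second, let $V$ be a vector space of measurable functions $\R^n\to\R^m$. We call $v$ a \emph{$V$-supersolution} if, for all $0\le\phi\in V$, the function $\nabla_\xi G[v]\cdot\hat\phi$ is integrable in $Q$ and has nonnegative integral. We define $V$-subsolutions and $V$-solutions accordingly.

\begin{theorem}\label{thm:field}
Let $G$ be elliptic and $C^1$ in $\xi$, and let $S$ be the Lagrangian of a field $\{u^t\}_{t\in I}$ through $u$. Let $w$ be any measurable function with $w=u$ in $\Omega^c$, ${\rm graph}\,w_i\subset\mathcal G_i$ for all $i$, and $G[w]-G[u]\in L^1(Q)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $S$ is a split minorant of $G$ at $u$, and $S[u^t]=G[u^t]$ for all $t\in I$.
\item Suppose that the field has principal value $\ell_i$ on a set $D_i$ containing the region between the graphs of $u_i$ and $w_i$ over $\Omega$. Then
\[
\Cal(w)-\Cal(u)=\sum_i\int_\Omega\int_{u_i(x)}^{w_i(x)}\ell_i(x,\lambda)\dd\lambda\dd x .
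\]
In particular, this quantity is nonnegative if $(\lambda-u_i(x))\,\ell_i(x,\lambda)\ge0$ a.e., and it vanishes if $\ell_i=0$ for all $i$.
\item Suppose that $I=[\alpha,\beta]$ and that, for some $0\le\kappa\in L^1(Q)$,
\begin{equation}\label{weier}
G(z,\xi)\ge G[u^t]+\nabla_\xi G[u^t]\cdot(\xi-\hat u^t)-\kappa(z)\,|\xi-\hat u^t|_1
\end{equation}
whenever $t\in I$ and $\hat u^\alpha(z)\le\xi\le\hat u^\beta(z)$. Let $u^t$ be a $V$-supersolution for $0\le t<\beta$ and a $V$-subsolution for $\alpha<t\le0$. If $w-u$ is bounded, $(w-u^t)^+\in V$ for $t\ge0$, and $(u^t-w)^+\in V$ for $t\le0$, then
\[
\E(w)-\E(u)\ge\Cal(w)-\Cal(u)\ge0 .
\]
\end{enumerate}
\end{theorem}

Here $|\cdot|_1$ is the $\ell^1$ norm. For $m=1$, parts (a) and (b) are a rigorous form of \cite[Theorem~1.3]{CEF2}, with no regularity required of the competitor. Part (c) never evaluates the operator pointwise. Condition \eqref{weier} holds whenever $G$ is a convex Lagrangian, however singular, plus one whose gradient has an integrable bound in the range of the field. Some assumption like \eqref{pv} or \eqref{weier} is needed, even for smooth fields (Example~\ref{ex:formal}).

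Let us comment on related work. The first nonlocal calibrations are due to Cabr\'e \cite{Cabre} and Pagliari \cite{Pagliari}, for nonlocal perimeters and total variations. For such convex, one-homogeneous energies, calibrations of minimizers can be obtained from the Euler-Lagrange equation; see \cite{BDLMV,DNVV}. For nonconvex local scalar functionals, Bouchitt\'e and Fragal\`a \cite{BF} proved that there is no duality gap, and singled out the existence of a calibration as a major issue. Calibrations can fail to exist for the Mumford-Shah functional \cite{CP}. We do not treat local terms here.

With finitely many variables, the analogue of Theorem~\ref{thm:main} is known. It rests on the greedy construction of Edmonds \cite{Edmonds} and amounts to the exactness of the linear relaxation of submodular problems; see Werner \cite{Werner} and, for continuous variables, Bach \cite{Bach}. Related flow theorems on measurable spaces, with finite capacities, appear in \cite{Lovasz,YZZ}. We borrow the greedy construction from this literature, as well as a sorting argument that goes back to Lorentz \cite{Lorentz}. The difficulty in our setting is that the interaction may have infinite mass, so that there is no integrable bound for the functions $\sigma_i$. We obtain compactness from a monotonicity property of these functions instead.

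\subsection{An application to monotone solutions}

For the model \eqref{model}, let $V$ be the space of bounded measurable $\phi$ with $\phi=0$ in $\Omega^c$ and $[\phi]<\infty$. A \emph{weak solution} in $\Omega$ is a $V$-solution $v$, bounded in $\Omega$, with $[v]<\infty$. Weak sub- and supersolutions are defined in the same way.

\begin{corollary}\label{cor:model}
Let $G$ be given by \eqref{model}.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $\{u^t\}_{t\in[\alpha,\beta]}$, $\alpha<0<\beta$, be a field through $u$, with $u^\alpha$ and $u^\beta$ bounded in $\Omega$. Let $u^t$ be a weak supersolution for $0\le t<\beta$ and a weak subsolution for $\alpha<t\le0$. Then the Lagrangian of the field is a calibration for $u$ in
\[
\{w:\ u^\alpha\le w\le u^\beta,\ \ w=u\text{ in }\Omega^c,\ \ [w]<\infty\}.
\]
\item It is a null-Lagrangian if, in addition, these leaves are weak solutions and the curve $t\mapsto u^t$ has finite length for the seminorm $[\,\cdot\,]$.
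\item Assume that $K(x+\tau e_n,y+\tau e_n)=K(x,y)$ for all $\tau\in\R$. Let $u\in L^\infty(\R^n;\R^m)$ be a weak solution in every bounded domain, continuous and nondecreasing in $x_n$. Then, for every $\Omega$, it minimizes $\E$ among all measurable $w$ with $w=u$ in $\Omega^c$ and
\[
u(x',-\infty)\le w(x',x_n)\le u(x',+\infty).
\]
\end{enumerate}
\end{corollary}

Minimality of monotone solutions was discovered by Alberti, Ambrosio, and Cabr\'e \cite{AAC} for the Laplacian. Scalar nonlocal versions are in \cite{PSV,CEF1} and, formally, in \cite[Corollary~1.4]{CEF2}. Part (c) needs no bounds on the kernel, no regularity theory, and no strict monotonicity. Continuity in $x_n$ cannot be removed (Example~\ref{ex:jump}).

\subsection{An application to duality}

For singular Lagrangians, we do not claim that the calibration in Theorem~\ref{thm:main} is a null-Lagrangian. Nevertheless, null-Lagrangians described by pointwise conditions suffice to compute the minimal energy.

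Let $\underline u\le\overline u$ be measurable functions $\R^n\to\R^m$ that agree in $\Omega^c$, and let $\B$ be the set of all measurable $w$ with $\underline u\le w\le\overline u$. Let $\mathcal N$ be the set of measurable functions $\nu(x,y,a)$, defined for $(x,y)\in Q$ and $\underline u(x)\le a\le\overline u(x)$, such that:
\begin{itemize}
\item $|\nu|$ is bounded by an integrable function of $(x,y)$;
\item $\nu(x,y,a)+\nu(y,x,b)\le G(x,y,a,b)$ for a.e.\ $(x,y)$ and all such $a,b$;
\item for a.e.\ $x\in\Omega$, the integral $\int_{\R^n}\nu(x,y,a)\dd y$ does not depend on $a$.
\end{itemize}
By Fubini's theorem, $c(\nu):=\int_Q\nu(x,y,w(x))\dd z$ is the same for all $w\in\B$. By symmetry, $c(\nu)\le\E(w)$. Finally, let $G^*(z)$ be the maximum of $G(x,y,a,b)$ over $\underline u(x)\le a\le\overline u(x)$ and $\underline u(y)\le b\le\overline u(y)$.

\begin{theorem}\label{thm:dual}
Let $G\ge0$ be elliptic. Then $\E\colon\B\to[0,\infty]$ attains its minimum, and
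\[
\min_{\B}\E=\sup_{\nu\in\mathcal N}c(\nu).
\]
If $G^*\in L^1(Q)$, the supremum is attained and every minimizer has a null-Lagrangian in $\B$.
\end{theorem}

This is a nonlocal counterpart of the duality principle of \cite{BF}. It requires no coercivity and includes cooperative systems.

\subsection{Outline of the article}
Section~\ref{sec:field} deals with fields and proves Theorem~\ref{thm:field} and Corollary~\ref{cor:model}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:dual} in Section~\ref{sec:dual}. Appendix~\ref{app} discusses the optimality of the assumptions.

\section{The calibration associated to a field}\label{sec:field}

We begin with two lemmas in $\R^d$, which will be applied to $g=G(z,\cdot)$. The first one bounds the cost of a perturbation from below by the sum of the costs of its slices.

\begin{lemma}\label{lem:slice}
Let $g\colon\R^d\to\R$ be submodular, let $\eta^0\le\dots\le\eta^N$, and set $\pi_k\xi=(\xi\wedge\eta^{k+1})\vee\eta^k$. Then, for $\eta^0\le\xi\le\eta^N$ and $0\le j\le N$,
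\[
\sum_{k=0}^{N-1}\big(g(\pi_k\xi)-g(\pi_k\eta^j)\big)\le g(\xi)-g(\eta^j),
\]
with equality if $\xi\in\{\eta^0,\dots,\eta^N\}$.
\end{lemma}

\begin{proof}
Submodularity for the points $\xi\wedge\eta^{k+1}$ and $\eta^k$ gives
\[
g(\pi_k\xi)-g(\eta^k)\le g(\xi\wedge\eta^{k+1})-g(\xi\wedge\eta^k).
\]
Summing, $\sum_k(g(\pi_k\xi)-g(\eta^k))\le g(\xi)-g(\eta^0)$. This is an equality for $\xi=\eta^j$, because $\pi_k\eta^j$ equals $\eta^{k+1}$ for $k<j$ and $\eta^k$ for $k\ge j$. It remains to subtract this equality from the inequality.
\end{proof}

Now let $\gamma\colon[\alpha,\beta]\to\R^d$ be continuous and nondecreasing, with $\alpha\le0\le\beta$, and let $t_l(\lambda)$ be the solution of $\gamma_l(t)=\lambda$ closest to $0$. Given a partition $P=\{\alpha=\tau_0<\dots<\tau_N=\beta\}$ containing $0$, define $\pi_k$ with $\eta^k=\gamma(\tau_k)$. For $g\in C^1(\R^d)$ and $\gamma(\alpha)\le\xi\le\gamma(\beta)$, set
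\begin{align*}
\psi(\xi)&=\sum_{l=1}^d\int_{\gamma_l(0)}^{\xi_l}\partial_lg\big(\gamma(t_l(\lambda))\big)\dd\lambda,\\
R_P(\xi)&=\sum_k\nabla g(\pi_k\gamma(0))\cdot\big(\pi_k\xi-\pi_k\gamma(0)\big).
\end{align*}

\begin{lemma}\label{lem:riemann}
We have $\sum_k|\pi_k\xi-\pi_k\gamma(0)|_1=|\xi-\gamma(0)|_1$, and $R_P(\xi)\to\psi(\xi)$ as the mesh of $P$ tends to zero. If $g$ is submodular, then $\psi(\xi)\le g(\xi)-g(\gamma(0))$, with equality when $\xi$ lies on the curve.
\end{lemma}

\begin{proof}
Fix $l$ and consider the oriented intervals from $(\pi_k\gamma(0))_l$ to $(\pi_k\xi)_l$. The nondegenerate ones form a partition of the oriented interval from $\gamma_l(0)$ to $\xi_l$. This gives the first identity.

Let $\omega_P$ be the largest oscillation of a partial derivative of $g$ on one of the boxes $\{\eta^k\le\cdot\le\eta^{k+1}\}$. By uniform continuity, $\omega_P$ tends to zero with the mesh. If $\lambda$ is interior to the $k$-th interval above, then $\tau_k<t_l(\lambda)<\tau_{k+1}$, so $\gamma(t_l(\lambda))$ lies in the $k$-th box. Hence $|R_P(\xi)-\psi(\xi)|\le\omega_P|\xi-\gamma(0)|_1$. By the mean value theorem, also
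\[
\Big|R_P(\xi)-\sum_k\big(g(\pi_k\xi)-g(\pi_k\gamma(0))\big)\Big|\le\omega_P|\xi-\gamma(0)|_1 .
\]
The last claim now follows from Lemma~\ref{lem:slice}. For $\xi=\gamma(t)$ we use partitions containing $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
(a) Fix $z$ and let $g=G(z,\cdot)$ and $\gamma(t)=\hat u^t(z)$. If some $\xi_l$ is outside the range of $\gamma_l$, then $S(z,\xi)=-\infty$. Otherwise, $\xi$ lies between the endpoints of a compact piece of $\gamma$ containing $\gamma(0)$. The symmetry $\partial_{b_i}G(x,y,a,b)=\partial_{a_i}G(y,x,b,a)$ shows that $S(z,\xi)-G[u](z)=\psi(\xi)$, and Lemma~\ref{lem:riemann} applies.

(b) We have $\sigma_i(x,y,w_i(x))=0$ for $x\in\Omega^c$. By the symmetry of $Q_j$ and Fubini's theorem,
\[
\frac12\int_{Q_j}\big(S[w]-G[u]\big)\dd z=\sum_i\int_\Omega\int_{u_i(x)}^{w_i(x)}\int_{\R^n}\one_{Q_j}f_i\dd y\dd\lambda\dd x .
\]
By (a), the positive part of $S[w]-G[u]$ is integrable. Hence the left-hand side tends to $\Cal(w)-\Cal(u)$, by monotone convergence for the positive and negative parts. The right-hand side converges to the claimed value by \eqref{pv}.

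(c) Let $P$ be a partition as above. If $\tau_k\ge0$, put
\[
v_k=u^{\tau_k},\qquad\phi_k=(w-u^{\tau_k})^+-(w-u^{\tau_{k+1}})^+\ge0 .
\]
If $\tau_{k+1}\le0$, put
\[
v_k=u^{\tau_{k+1}},\qquad\phi_k=(u^{\tau_k}-w)^+-(u^{\tau_{k+1}}-w)^+\le0 .
\]
In both cases $\phi_k\in V$, $\pi_k\hat u=\hat v_k$, and $\pi_k\hat w=\hat v_k+\hat\phi_k$. Therefore
\begin{equation}\label{RP}
R_P:=R_P(\hat w(z))=\sum_k\nabla_\xi G[v_k]\cdot\hat\phi_k
\end{equation}
is integrable, and $\int_QR_P\ge0$ by the assumption on the leaves. On the other hand, \eqref{weier} and Lemmas~\ref{lem:slice} and~\ref{lem:riemann} give
\[
R_P\le\sum_k\big(G[v_k+\phi_k]-G[v_k]+\kappa|\hat\phi_k|_1\big)\le G[w]-G[u]+\kappa|\hat w-\hat u|_1 .
\]
This bound is integrable and independent of $P$. Along partitions with mesh tending to zero, $R_P\to S[w]-G[u]$ pointwise. Fatou's lemma yields
\[
\int_Q\big(S[w]-G[u]\big)\ge\limsup\int_QR_P\ge0.\qedhere
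\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
(a) The first term in \eqref{model} is convex, and $\nabla W$ is bounded on the range of the field over $\Omega$. Thus \eqref{weier} holds with $\kappa=C\one_{\Omega\times\Omega}$. For $0\le t<\beta$, the function $(w-u^t)^+$ is bounded, vanishes in $\Omega^c$, and has seminorm at most $[w]+[u^t]$. For $t=\beta$ it is zero. Negative $t$ are handled in the same way, so Theorem~\ref{thm:field}(c) applies.

(b) Now $\int_QR_P=0$ in \eqref{RP}. By dominated convergence, it suffices to find an integrable bound for $|R_P|$ independent of $P$. Write $\delta v(z)=v(x)-v(y)$, and let $\Lambda_i(z)$ be the total variation of $t\mapsto\delta u_i^t(z)$. It is the increasing limit of the variations along dyadic partitions. Minkowski's inequality and the finite length then give $\int_Q\Lambda_i^pK<\infty$.

Fix $z$ and $i$. The functions $A(t)=w_i(x)-u_i^t(x)$ and $B(t)=w_i(y)-u_i^t(y)$ are continuous and nonincreasing, and $|A-B|\le|\delta(w_i-u_i)|+\Lambda_i$. As long as both are positive, $A^+-B^+$ equals $A-B$. Afterwards it has a fixed sign and nonincreasing modulus. Its variation on $[0,\beta]$ is therefore at most $|\delta(w_i-u_i)|+2\Lambda_i$. Together with the analogous bound on $[\alpha,0]$, this gives $\sum_k|\delta\phi_{k,i}|\le2|\delta(w_i-u_i)|+4\Lambda_i$. Consequently,
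\[
|R_P|\le K\sum_i\big(|\delta u_i|+\Lambda_i\big)^{p-1}\big(2|\delta(w_i-u_i)|+4\Lambda_i\big)+C\one_{\Omega\times\Omega},
\]
which is integrable by H\"older's inequality.

(c) Apply (a) to $u^t(x)=u(x',x_n+\tan t)$ for $|t|\le\pi/2$, where the two extreme leaves are the limits $u(x',\pm\infty)$. Competitors with $[w]=\infty$ have infinite energy.
\end{proof}

\section{The calibration for an arbitrary minimizer}\label{sec:main}

In this section $G$ is elliptic and $u$ is a minimizer in the admissible lattice $\A$. Replacing $\A$ by $\A-u$ and $G$ by
\begin{equation}\label{normal}
g(z,\xi)=G(z,\hat u(z)+\xi)-G[u](z),
\end{equation}
we may assume that $u=0$. Then $g(z,0)=0$ and
\[
\Delta(w):=\int_Qg[w]\dd z\in[0,\infty)\quad\text{for all }w\in\A .
\]
We first introduce a convex set of minorants with a compactness property. Then we show that any finite list of competitors can be calibrated on average. A separation argument finishes the proof.

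\subsection{A convex set of minorants}
Let $Y=Q\times\{1,\dots,d\}\times\Q$. We endow $Y$ with a probability measure having the same null sets as the product of the Lebesgue and counting measures. Let $\mathcal M$ be the set of measurable functions $r\colon Y\to[0,\infty]$, written $r_l(z,q)$, modulo null sets. With the distance $\|e^{-r/2}-e^{-r'/2}\|_{L^2(Y)}$, it is a complete separable metric space. Convergence a.e.\ implies convergence in $\mathcal M$, and the converse holds along a subsequence. Convex combinations are always finite and have positive coefficients. In particular, the closure of a convex set is convex.

The following is a known variant of the theorem of Koml\'os; see Delbaen and Schachermayer \cite[Lemma~A1.1]{DS}, and \cite{Zitkovic} for its use as a substitute for compactness in minimax arguments. We include the proof because we allow infinite values.

\begin{lemma}\label{lem:komlos}
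For every sequence $(r^k)$ in $\mathcal M$ there are $\tilde r^k\in{\rm conv}\{r^k,r^{k+1},\dots\}$ which converge in $\mathcal M$.
\end{lemma}

\begin{proof}
Let $c_k$ be the infimum of $\int_Ye^{-r}$ over ${\rm conv}\{r^k,r^{k+1},\dots\}$, and choose $\tilde r^k$ in this set with $\int_Ye^{-\tilde r^k}\le c_k+1/k$. The sequence $c_k\le1$ is nondecreasing. For $j\ge k$,
\begin{align*}
\int_Y\big(e^{-\tilde r^k/2}-e^{-\tilde r^j/2}\big)^2&=\int_Y\big(e^{-\tilde r^k}+e^{-\tilde r^j}-2e^{-(\tilde r^k+\tilde r^j)/2}\big)\\
&\le c_j-c_k+2/k .
\end{align*}
Hence $(\tilde r^k)$ is a Cauchy sequence.
\end{proof}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. Let $\mathcal R$ be the set of $r\in\mathcal M$ such that, for a.e.\ $z$:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} each $r_l(z,\cdot)$ vanishes at $0$, is nondecreasing for $q\ge0$, and is nonincreasing for $q\le0$;
\item\label{R2} $\sum_l\big(g(z,q_le_l)-r_l(z,q_l)\big)\le g(z,q)$ for all $q\in\Q^d$.
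\end{enumerate}
This set is closed and convex. For $r\in\mathcal R$, put $\bar r_l(z,0)=0$ and, for real $\lambda\ne0$,
\[
\bar r_l(z,\lambda)=\sup\{r_l(z,q):q\in\Q\text{ strictly between $0$ and }\lambda\}.
\]
This function is jointly measurable. By \ref{R1}, the supremum is the limit as $q\to\lambda$ from the side of $0$. Thus $r\mapsto\bar r$ respects convex combinations. Define
\[
S_r(z,\xi)=\sum_{l=1}^d\big(g(z,\xi_le_l)-\bar r_l(z,\xi_l)\big).
\]
Let $q\to\xi$ in \ref{R2}, with $q_l$ strictly between $0$ and $\xi_l$, or $q_l=0$ if $\xi_l=0$. By the continuity of $g$, we get $S_r(z,\cdot)\le g(z,\cdot)$ in all of $\R^d$, for a.e.\ $z$. We can therefore define the \emph{excess} of $w\in\A$ as
\[
X_w(r)=\int_Q\big(g[w]-S_r[w]\big)\dd z\in[0,\infty].
\]

The map $X_w$ respects convex combinations. It is also lower semicontinuous on $\mathcal R$. Indeed, if $r^k\to r$ a.e., then $\bar r_l(z,\lambda)\le\liminf_k\bar r^k_l(z,\lambda)$ for a.e.\ $z$ and all $\lambda$, and Fatou's lemma applies. Our goal is to find $r\in\mathcal R$ with
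\begin{equation}\label{goal}
X_w(r)\le\Delta(w)\quad\text{for all }w\in\A .
\end{equation}

\subsection{Finitely many competitors}
The next lemma is a version of the greedy construction of \cite{Edmonds,Bach}.

\begin{lemma}\label{lem:chain}
Let $v_{-N}\le\dots\le v_0=0\le\dots\le v_N$ be measurable. There is $r\in\mathcal R$, with $\bar r$ finite and continuous in $\lambda$, such that $S_r[v_k]=g[v_k]$ for all $k$. If $g$ is $C^1$ in $\xi$, then $S_r$ can be taken to be the Lagrangian of a field through $0$.
\end{lemma}

\begin{proof}
Extend the chain by $v_{\pm(N+k)}=v_{\pm N}\pm k(1,\dots,1)$ for $k\ge1$. We look for real functions $\psi_l(z,\lambda)$, measurable in $z$, continuous in $\lambda$, and vanishing at $\lambda=0$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\sum_l\psi_l(z,\xi_l)\le g(z,\xi)$, with equality at each $\xi=\hat v_k(z)$;
\item $g(z,\lambda e_l)-\psi_l(z,\lambda)$ is nondecreasing for $\lambda\ge0$ and nonincreasing for $\lambda\le0$.
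\end{enumerate}
The restriction to $\Q$ of the functions in (ii) is then the desired $r$. We omit $z$ from the notation. Applying \eqref{ell} to $\eta'$ and $\eta+he_l$ gives
\begin{equation}\label{decr}
g(\eta'+he_l)-g(\eta')\le g(\eta+he_l)-g(\eta)\quad\text{if }\eta\le\eta',\ \eta_l=\eta'_l,\ h\ge0 .
\end{equation}

Suppose first that $g$ is $C^1$. Let $\{u^t\}_{t\in\R}$ be the field which equals $v_k$ at $t=k$ and is affine in $t$ between integers. It satisfies $\mathcal G_i=\R^n\times\R$. With $\gamma(t)=\hat u^t(z)$, let $\psi_l(\mu)=\int_0^\mu\partial_lg(\gamma(t_l(\lambda)))\dd\lambda$. Then (i) is Theorem~\ref{thm:field}(a). For $\lambda>0$ we have $\gamma(t_l(\lambda))\ge\lambda e_l$, with equal $l$-th coordinates. Thus $\partial_lg(\gamma(t_l(\lambda)))\le\partial_lg(\lambda e_l)$ by \eqref{decr}. Both inequalities are reversed for $\lambda<0$, and (ii) follows.

In general, we join $\hat v_k$ to $\hat v_{k+1}$ by moving one coordinate at a time. For $k\in\mathbb Z$ and $0\le l<d$, let $\eta^{kd+l}$ have the first $l$ coordinates of $\hat v_{k+1}$ and the remaining ones of $\hat v_k$. This is a nondecreasing sequence with $\eta^0=0$. With $\pi_j$ as in Lemma~\ref{lem:slice}, consider
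\[
\sum_{j\in\mathbb Z}\big(g(\pi_j\xi)-g(\pi_j0)\big).
\]
For fixed $z$ and bounded $\xi$, only finitely many terms are nonzero. The $j$-th term depends only on $\xi_l$, where $l\equiv j+1\pmod d$. We let $\psi_l(\xi_l)$ be the sum of the terms with this $l$. Lemma~\ref{lem:slice} gives (i).

For such $j$ and $\lambda\in[\eta^j_l,\eta^{j+1}_l]$, the function $\psi_l(\lambda)$ differs by a constant from $g(\eta^j+(\lambda-\eta^j_l)e_l)$. The intervals with $j\ge0$ cover $[0,\infty)$, and for them $\eta^j\ge0$. Those with $j<0$ cover $(-\infty,0]$, and for them $\eta^j\le0$. Hence (ii) follows from \eqref{decr}.
\end{proof}

Let $\mathcal K\subset\mathcal R$ be the closed convex hull of the elements constructed in Lemma~\ref{lem:chain}. If $g$ is $C^1$, we use only those which come from fields. The minimality of $u$ enters through the following lemma.

\begin{lemma}\label{lem:sort}
Given $w_1,\dots,w_N\in\A$, not necessarily distinct, there is $r\in\mathcal K$ with $\sum_jX_{w_j}(r)\le\sum_j\Delta(w_j)$.
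\end{lemma}

\begin{proof}
Add $N+1$ copies of $0$ to the list. At each point and in each component, sort the $2N+1$ values in increasing order. This produces functions $v_{-N}\le\dots\le v_N$. The median $v_0$ is $0$, since more than half of the values vanish. The $k$-th smallest of finitely many numbers is the minimum, over all choices of $k$ of them, of their maximum. Since $\A$ is a lattice, every $v_k$ belongs to $\A$, and so $\Delta(v_k)\ge0$.

Let $r$ be given by Lemma~\ref{lem:chain}. The function $S_r(z,\cdot)$ is a sum of functions of one coordinate, each vanishing at $0$, and sorting only permutes the values taken by each coordinate. Therefore
\[
\sum_jS_r[w_j]=\sum_kS_r[v_k]=\sum_kg[v_k].
\]
Integrating, $\sum_jX_{w_j}(r)=\sum_j\Delta(w_j)-\sum_k\Delta(v_k)\le\sum_j\Delta(w_j)$.
\end{proof}

\begin{proposition}\label{prop:finite}
Given $w_1,\dots,w_N\in\A$, there is $r\in\mathcal K$ with $X_{w_j}(r)\le\Delta(w_j)$ for every $j$.
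\end{proposition}

\begin{proof}
We must show that $0$ belongs to the convex set
\[
\Theta=\big\{\theta\in\R^N:\text{ for some }r\in\mathcal K,\ \ X_{w_j}(r)-\Delta(w_j)\le\theta_j\text{ for all }j\big\}.
\]
It is nonempty by Lemma~\ref{lem:sort}. To see that it is closed, let $\theta^k\to\theta$, with associated $r^k\in\mathcal K$, and let $\tilde r^k\to r\in\mathcal K$ be as in Lemma~\ref{lem:komlos}. Then $X_{w_j}(\tilde r^k)-\Delta(w_j)\le\sup_{i\ge k}\theta^i_j$, and lower semicontinuity gives $\theta\in\Theta$.

Suppose that $0\notin\Theta$. Then there is $c\in\R^N$ with $c\cdot\theta\ge1$ on $\Theta$. Since $\Theta+[0,\infty)^N\subset\Theta$, we have $c\ge0$. Since $\theta_j\ge-\Delta(w_j)$ on $\Theta$, we can slightly increase each $c_j$ to a positive rational number while keeping $c\cdot\theta\ge1/2$ on $\Theta$. Clearing denominators, we obtain positive integers $c_j$ with $c\cdot\theta>0$ on $\Theta$.

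Now apply Lemma~\ref{lem:sort} to the list in which $w_j$ appears $c_j$ times. It gives $r\in\mathcal K$ for which the numbers $\theta_j=X_{w_j}(r)-\Delta(w_j)$ are finite and satisfy $c\cdot\theta\le0$. This is a contradiction.
\end{proof}

\subsection{All competitors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) We already know that calibrated functions are minimizers. For the converse, suppose that no $r\in\mathcal K$ satisfies \eqref{goal}. Then the relatively open sets $\{r\in\mathcal K:X_w(r)>\Delta(w)\}$, $w\in\A$, cover $\mathcal K$. Since $\mathcal K$ is a separable metric space, there is a countable subcover, corresponding to $w_1,w_2,\dots$ Let $r^k$ be given by Proposition~\ref{prop:finite} for $w_1,\dots,w_k$, and let $\tilde r^k\to r\in\mathcal K$ be as in Lemma~\ref{lem:komlos}. For $k\ge j$ we have $X_{w_j}(\tilde r^k)\le\Delta(w_j)$. Hence $X_{w_j}(r)\le\Delta(w_j)$ for all $j$, a contradiction.

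Thus some $r\in\mathcal K$ satisfies \eqref{goal}. This means that $S_r[w]$ is integrable and $\int_QS_r[w]\ge0$ for all $w\in\A$. To symmetrize, set
\begin{equation}\label{sigma}
\begin{gathered}
\sigma_i(z,\lambda)=g(z,\lambda e_i)-\rho_i(z,\lambda),\\
\rho_i(x,y,\lambda)=\tfrac12\big(\bar r_i(x,y,\lambda)+\bar r_{m+i}(y,x,\lambda)\big).
\end{gathered}
\end{equation}
Since $g(x,y,\lambda e_i)=g(y,x,\lambda e_{m+i})$, the associated function \eqref{split} is
\[
S(x,y,a,b)=\tfrac12\big(S_r(x,y,a,b)+S_r(y,x,b,a)\big).
\]
By the symmetry of $g$ and $Q$, it satisfies $S\le g$ and $\int_QS[w]=\int_QS_r[w]\ge0$. It is therefore a calibration.

(b) By the definition of $\mathcal K$, the element $r$ is an a.e.\ limit of convex combinations $r^k$ of elements coming from fields. By monotonicity, for a.e.\ $z$ and all $\lambda>0$,
\[
\bar r_l(z,\lambda)\le\liminf_k\bar r_l^k(z,\lambda)\le\limsup_k\bar r_l^k(z,\lambda)\le\inf_{q>\lambda}r_l(z,q).
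\]
The two extremes agree for all but countably many $\lambda$. The case $\lambda<0$ is analogous. Finally, the symmetrization \eqref{sigma} leaves the Lagrangian of a field unchanged.
\end{proof}

\section{Application to duality}\label{sec:dual}

We truncate the Lagrangian and apply Theorem~\ref{thm:main} to each truncation. The convergence of the minimal energies comes from the lattice structure, through an approximate version of the fact that the minimizers of a submodular function form a lattice \cite{Topkis}.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
\emph{Step 1: existence and approximation.} The function $G^*$ is finite, measurable, and symmetric. Let
\[
Q_j=\{z\in Q:|z|<j,\ G^*(z)\le j\},
\]
and let $\E_j$ be the energy with the elliptic Lagrangian $\one_{Q_j}G$. On $\B$, each $\E_j$ is finite and continuous under pointwise convergence of sequences, and $\E_j\uparrow\E$. Let $\mu_j=\inf_\B\E_j$ and $\mu=\lim_j\mu_j\le\inf_\B\E$.

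Choose $w_j\in\B$ with $\E_j(w_j)\le\mu_j+2^{-j}$. For every $v\in\B$, ellipticity gives
\[
\E_j(w_j\wedge v)\le\E_j(v)+\E_j(w_j)-\E_j(w_j\vee v)\le\E_{j+1}(v)+2^{-j}.
\]
Iterating, $\E_i(w_j\wedge\dots\wedge w_k)\le\mu+2^{1-j}$ for $i\le j\le k$. Letting $k$, $j$, and $i$ tend to infinity, in this order, we find $\E(\liminf_jw_j)\le\mu$. Hence $\E$ attains its minimum in $\B$, and this minimum is $\mu$.

\emph{Step 2: the case $G^*\in L^1(Q)$.} Now $\B$ is an admissible lattice. Let $u$ be a minimizer. After a translation we may assume that $u=0$, so that $\underline u\le0\le\overline u$. Let $g$ be as in \eqref{normal}, and let $S$ be the calibration given by \eqref{sigma}.

Since $S[\overline u]-G[u]$ and $S[\underline u]-G[u]$ are integrable and $\rho_i\ge0$, the functions $\rho_i(z,\overline u_i(x))$ and $\rho_i(z,\underline u_i(x))$ are integrable. By the monotonicity of $\rho_i$, for $\underline u_i(x)\le\lambda\le\overline u_i(x)$ we have
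\begin{equation}\label{dom}
|\sigma_i(z,\lambda)|\le G^*(z)+\rho_i(z,\overline u_i(x))+\rho_i(z,\underline u_i(x))\in L^1(Q).
\end{equation}
For a.e.\ $x\in\Omega$ and all such $\lambda$, we can thus define $h_i(x,\lambda)=\int_{\R^n}\sigma_i(x,y,\lambda)\dd y$. We set $h_i=0$ elsewhere.

We claim that $h_i(x,\cdot)\ge0$ for a.e.\ $x$. Given $q\in\Q$, let $A=\{x\in\Omega:h_i(x,q)<0\}$. Let $w\in\B$ have $i$-th component $q\one_A$ and the others equal to zero. Then
\[
0\le\Cal(w)-\Cal(u)=\int_Ah_i(x,q)\dd x,
\]
so $|A|=0$. For real $\lambda\ne0$, we have $\sigma_i(z,q)\to\sigma_i(z,\lambda)$ as $q\to\lambda$ from the side of $0$. The claim follows from \eqref{dom} and dominated convergence.

Now define
\[
\tilde\sigma_i(x,y,\lambda)=\sigma_i(x,y,\lambda)-\frac{\one_{\Omega\times\Omega}(x,y)}{|\Omega|}\,h_i(x,\lambda).
\]
Since $h_i\ge0$ and $h_i(x,0)=0$, these functions still define a split minorant at $u$. Moreover, $\int_{\R^n}\tilde\sigma_i(x,y,\lambda)\dd y=0$ for a.e.\ $x\in\Omega$ and all $\underline u_i(x)\le\lambda\le\overline u_i(x)$. This minorant is therefore a null-Lagrangian in $\B$. The function $\nu=\frac12G[u]+\sum_i\tilde\sigma_i(x,y,a_i)$ belongs to $\mathcal N$ and satisfies $c(\nu)=\E(u)$.

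\emph{Step 3: the general case.} Steps 1 and 2, applied to $\one_{Q_j}G$, give $\nu_j$ with $c(\nu_j)=\mu_j$. Since $\one_{Q_j}G\le G$, we have $\nu_j\in\mathcal N$. Hence $\sup_{\mathcal N}c\ge\mu=\min_\B\E$. The opposite inequality was noted in the Introduction.
\end{proof}

\appendix

\section{Optimality of the assumptions}\label{app}

We first show that ellipticity is forced by the conclusion of Theorem~\ref{thm:main}, if that conclusion is to persist when a constant source term is added.

\begin{proposition}\label{prop:necessary}
Let $G$ be a Lagrangian, not assumed elliptic, for which $\A_0=v_0+{\rm Lip}_c(\Omega;\R^m)$ is admissible for some $v_0$. For $c\in\R$, let $G_c=G+c\,\one_{\Omega\times\Omega}\sum_l\xi_l$. Suppose that, for every $c$ and every lattice $\A\subset\A_0$, each minimizer for $G_c$ in $\A$ has a calibration. Then $G(z,\cdot)$ is submodular for a.e.\ $z\in\Omega\times\Omega$.
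\end{proposition}

\begin{proof}
Take distinct $w,w'\in\A_0$, and let $v=w\wedge w'$ and $v'=w\vee w'$. Choose $c$ so that $v$ and $v'$ have the same energy for $G_c$. Both are minimizers in the lattice $\{v,v'\}$. If $S$ calibrates $v$, then \eqref{tight} and \eqref{split} give, a.e.,
\[
G_c[v]+G_c[v']=S[v]+S[v']=S[w]+S[w']\le G_c[w]+G_c[w'].
\]
The terms containing $c$ cancel. Now let $w$ and $w'$ range over a countable subset of $\A_0$ whose values $\hat w(x,y)$ are dense in $\R^d$ for all $x\ne y$ in $\Omega$. The continuity of $G(z,\cdot)$ concludes the proof.
\end{proof}

In the following examples $m=1$.

\begin{example}[A minimizer not calibrated by any strictly increasing field]\label{ex:nofield}
In \eqref{model}, take $p=2$, $K=|x-y|^{-n-2s}$ with $0<s<1$, $W(a)=(1-a^2)^2$, and $\Omega=B_R$. Let $\A$ consist of the functions of finite energy with $|w|\le1$ and $w=0$ in $\Omega^c$. A minimizer $u$ exists by Theorem~\ref{thm:dual}, and it has a calibration by Theorem~\ref{thm:main}. For $0\not\equiv\varphi\in C_c^\infty(B_1;[0,1])$, scaling gives
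\[
\E(\varphi(\cdot/R))-\E(0)=C_1R^{n-2s}-C_2R^n,\qquad C_2>0 .
\]
Hence, for large $R$, we have $u\not\equiv0$, and $w=-u$ is a second minimizer.

Suppose that the Lagrangian $S$ of a field which is strictly increasing in $t$, as in \cite{CEF2}, calibrates $u$ in $\A$. By \eqref{tight}, $S[w]=G[w]$ a.e. However, for a.e.\ $x\in\Omega$ with $u(x)\ne0$ and $y\in\Omega^c$, formula \eqref{fieldlag} gives
\[
G[w]-S[w]=K(x,y)\int_{u(x)}^{w(x)}\big(u^{t_1(x,\lambda)}(y)-u(y)\big)\dd\lambda>0 .
\]
\end{example}

\begin{example}[Pointwise extremality is not enough]\label{ex:formal}
Let $\Omega=(-1,0)\subset\R$ and
\[
G=-F(y,a)-F(x,b),\qquad F(y,a)=a^2e^{-a^2y}\,\one_{\{y>0\}}.
\]
This Lagrangian is elliptic and smooth in $(a,b)$. For every $a$, the integral $\int_\R\partial_aF(y,a)\dd y$ converges absolutely and equals zero. Thus the constants $u^t\equiv t$ form a smooth field and solve the Euler-Lagrange equation at every point of $\Omega$. On the other hand, $\E(w)=-|\{x\in\Omega:w(x)\ne0\}|$. All energies are finite, and $u^0$ is not a minimizer. This does not contradict \cite{CEF2}, where the interchange of integrals is assumed to be legitimate.
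\end{example}

\begin{example}[Continuity in $t$ is needed]\label{ex:jump}
In \eqref{model}, take $n=1$, $p=2$, and $K=\one_{\{|x-y|<1\}}$. Let $u(x)={\rm sign}\,x+\tanh x$. The function
\[
Lu(x)=\int_{x-1}^{x+1}\big(u(x)-u(y)\big)\dd y
\]
is continuous for $x\ne0$ and has finite limits at $0^\pm$ and $\pm\infty$. Hence the relation $W'(u)=-Lu$ defines a continuous function $W'$ on $\{1\le|a|\le2\}$. Fix a primitive there. For any $C^1$ extension $W$ to $\R$, the increasing function $u$ is a weak solution in every bounded domain. Given $\Omega$, we can choose $W(0)$ so negative that $u\one_{\Omega^c}$ has less energy than $u$.
\end{example}

\end{document}
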